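\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Quasiperiodic positive solutions of semilinear elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct positive solutions of $\Delta u+f(u)=0$ on $\R^2$ that decay in one variable and are quasiperiodic, but not periodic, in the other. Pol\'a\v{c}ik and Valdebenito found such solutions in dimensions three and higher, and the planar case was left open. We show that they appear whenever the ground states of a family of equations pass through a quadratic fold. This applies to $\Delta u-u+u^3+\lambda u^n=0$ for every large integer $n$ and all $\lambda$ in an interval of small positive numbers. For $\lambda=0$, a recent theorem of Wei and Yang excludes such solutions.
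\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to show that a homogeneous semilinear elliptic equation in the plane can have positive solutions that decay in one direction and are quasiperiodic in the other. In three or more dimensions, solutions of this type were constructed by Pol\'a\v{c}ik and Valdebenito \cite{PV2,PV3}. They perturb a solution that is constant along the axis and whose cross-section has Morse index at least two, so that it supports two independent oscillations. In the plane, the cross-section is a positive decaying solution of an autonomous ODE, and its Morse index is always one. The planar case has therefore remained open; see \cite[Section 1]{PV3} and \cite[Section 1]{WY}. For the cubic Schr\"odinger equation, Wei and Yang \cite{WY} have now shown that no such solutions exist.

We obtain the second oscillation from a different source. Our starting point is a periodic chain of widely separated ground states, each of which is close to being degenerate. Every bump then has two soft degrees of freedom, its position and its amplitude. To leading order, a neighbor cannot distinguish a change in one from a change in the other. The two are distinguished at the next order, because the Bessel function $K_0$ is strictly log-convex. This leaves a weak coupling between neighboring amplitudes, which is governed by an area-preserving map. Its invariant circles give the solutions we want.

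\subsection{The problem}
Write $z=(x,y)$ for a point of $\R^2$. We study
\begin{equation}\label{pde}
\Delta u+f(u,\lambda)=0\qquad\text{in }\R^2,
\end{equation}
where $\lambda$ is a real parameter and
\begin{equation}\label{f}
f(u,\lambda)=-u+g(u,\lambda),\qquad g\in C^\infty(\R^2),\qquad g=g_u=g_{uu}=0\ \text{ at }u=0 .
\end{equation}
A solution is \emph{quasiperiodic in $x$} if $u(x,y)=\mathcal U(\omega_1x,\omega_2x,y)$ for a continuous function $\mathcal U$ on $\T^2\times\R$ and rationally independent $\omega_1,\omega_2$. Here $\T=\R/2\pi\Z$.

A \emph{ground state} is a positive solution $Q$ that tends to zero as $r=|z|\to\infty$. After a translation, $Q$ is radial with $Q'(r)<0$ for $r>0$ \cite{GNN}. It is \emph{nondegenerate} if
\begin{equation}\label{Z}
\Delta Z+f_u(Q,\lambda)Z=0
\end{equation}
has no bounded radial solution $Z\neq0$. We call $(Q,\lambda_*)$ a \emph{fold} if $Q$ is a ground state for $\lambda=\lambda_*$ and \eqref{Z} has a bounded radial solution with
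\begin{equation}\label{fold}
\int_{\R^2} f_\lambda(Q,\lambda_*)Z\,dz\ne0,\qquad \int_{\R^2} f_{uu}(Q,\lambda_*)Z^3\,dz\neq0 .
\end{equation}
These are the usual conditions for a quadratic turning point on a curve of ground states.

\subsection{Main results}
Our first theorem says that every fold produces quasiperiodic solutions.

\begin{theorem}[Folds]\label{thm1}
Let $f$ satisfy \eqref{f}, let $(Q,\lambda_*)$ be a fold, and let $\epsilon>0$. There is a nonempty open interval $\Lambda\subset(\lambda_*-\epsilon,\lambda_*+\epsilon)$ such that for every $\lambda\in\Lambda$, equation \eqref{pde} has uncountably many smooth solutions, no two of them translates of each other, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Positivity and decay)} $u$ is even in $y$, and $0<u\le Ce^{-|y|/2}$ for some $C$.
\item \textup{(Quasiperiodicity)} $u$ is quasiperiodic in $x$ and is not periodic in $x$.
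\item \textup{(Shape)} There are $x_j$, $j\in\Z$, with $x_{j+1}-x_j>1/\epsilon$ and
\[
\sup_{\R^2}\Big|u(x,y)-\sum_{j}Q(x-x_j,y)\Big|<\epsilon .
\]
\end{enumerate}
\end{theorem}

The second theorem gives explicit equations to which the first applies.

\begin{theorem}[Two powers]\label{thm2}
Let $p\geq3$ be an integer, and let $M$ be the maximum of the ground state of $\Delta u-u+u^p=0$. For every sufficiently large integer $n$, the equation
\begin{equation}\label{two}
\Delta u-u+u^p+\lambda u^n=0\qquad\text{in }\R^2
\end{equation}
has a fold at a parameter value
\[
\lambda_n=(1+o(1))\frac{M^p-M}{e\,M^n\log n}\qquad(n\to\infty).
\]
For all $\lambda$ in a nonempty open interval of positive numbers, \eqref{two} therefore has uncountably many positive solutions that decay in $y$, uniformly in $x$, and are quasiperiodic but not periodic in $x$.
\end{theorem}

The solutions in Theorem~\ref{thm2} can be chosen with $\sup u=M+O(1/n)$ and $\sup\lambda u^n=O(1/\log n)$. The classification in \cite{WY} thus fails under perturbations that are uniformly small on the range of the solutions. The same construction works with $-u+u^p$ replaced by any nonlinearity of the form \eqref{f} that has a nondegenerate ground state; see Proposition~\ref{propfold}. We do not address whether more than two frequencies can occur in the plane.

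\subsection{History}
Dancer \cite{Dancer} obtained positive solutions that are periodic in one variable and decay in the others by bifurcation. Malchiodi \cite{Mal} described those of large period as chains of ground states. Symmetry properties of general solutions that decay in all but one variable were studied in \cite{BF,GMX,FMR}. Wei and Yang \cite{WY} classify them for $\Delta u-u+u^3=0$ in $\R^2$: each is a ground state, is independent of $x$, or is one of Dancer's periodic solutions.

The use of center manifolds and KAM theory to find quasiperiodic solutions of elliptic equations on strips goes back to Scheurle \cite{Sch}; see \cite{FMM} for recent work on Euler flows in a channel. On the whole space, Pol\'a\v{c}ik and Valdebenito first treated equations with spatially dependent coefficients \cite{PV1}. For homogeneous equations on $\R^{N+1}$ with $N\ge2$, they designed nonlinearities admitting positive quasiperiodic solutions with two frequencies \cite{PV2}, and then with any number \cite{PV3}. The latter paper also covers certain sums of two powers, possibly after a small perturbation. No such perturbation is needed in Theorem~\ref{thm2}. That two powers can produce several ground states was discovered, in $\R^3$, by D\'avila, del Pino and Guerra \cite{DPG}.

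Several of our tools are adapted from earlier work. The spectral calculation in Section~\ref{sec3} is of tight-binding type, as in the analysis of long periodic wave trains by Sandstede and Scheel \cite{SS}, and it is followed by standard Floquet theory \cite{Kuc}. We construct a center manifold without a phase space, following \cite{FS,CWW}, and use scales of weighted spaces for its smoothness as in \cite{VG}. The resulting map has an extremal fixed point in the sense of Meyer \cite{Meyer}. Its invariant circles come from Moser's twist theorem \cite{Moser}.

\subsection{Preliminaries}
We set $\ee=(1,0)$ and $\langle v,w\rangle=\int_{\R^2}vw\,dz$. All functions on $\R^2$ are even in $y$. Let $G=K_0(r)/2\pi$ be the fundamental solution of $1-\Delta$. As $r\to\infty$,
\begin{equation}\label{G}
G\sim -G'\sim G''\sim(8\pi r)^{-1/2}e^{-r},\qquad GG''-(G')^2\sim\frac{G^2}{2r^2}.
\end{equation}
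The triangle inequality shows that
\begin{equation}\label{conv}
|h|\le e^{-\beta r}\ \text{ with }\beta>1\quad\Longrightarrow\quad |G*h|+|\nabla G*h|\le C_\beta e^{-r}.
\end{equation}
If $h$ is continuous and radial, with $h=O(e^{-5r/2})$, then
\begin{equation}\label{newton}
G*h=G(r)\int_{|z'|<r}hI_0\,dz'+I_0(r)\int_{|z'|>r}hG\,dz'=[h]\,G(r)+O(e^{-2r})\qquad (r\to\infty),
\end{equation}
and the expansion may be differentiated twice. Here $I_0$ is the modified Bessel function and $[h]=\int hI_0\,dz=\int he^x\,dz$. The last expression shows that $[h*\tilde h]=[h][\tilde h]$.

Given a fold, put
\[
V_\infty=g_u(Q,\lambda_*),\qquad \varphi_1=Z,\qquad\varphi_2=Q_x,\qquad\rho_i=V_\infty\varphi_i ,
\]
so that $\varphi_i=G*\rho_i$. By Lemma~\ref{mp} and \eqref{conv}, $Q$ and $\varphi_i$ are $O(e^{-r})$, and hence $\rho_i=O(e^{-3r})$. The functions $\varphi_1,\varphi_2$ span the kernel of $1-\Delta-V_\infty$ in $H^2$. Indeed, the radial kernel is at most one-dimensional, $-Q'>0$ is the principal eigenfunction in the first angular mode, and the operator is positive in the higher modes.

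The constants $A_1=[\rho_1]$ and $A_2=[g(Q,\lambda_*)]$ are nonzero. Otherwise, by \eqref{newton}, $Z$ or $Q$ would be $O(e^{-2r})$, and no nonzero radial solution of $\Delta v=(1+O(e^{-2r}))v$ decays so fast. Since $\rho_2=\partial_xg(Q,\lambda_*)$, applying \eqref{newton} to the pairwise convolutions of $\rho_1$ and $g(Q,\lambda_*)$ gives
\begin{equation}\label{inter}
\Big(\big\langle\rho_i,\varphi_j(\cdot\mp\ell\ee)\big\rangle\Big)_{i,j}=
\begin{pmatrix}A_1^2G(\ell)&\mp A_1A_2G'(\ell)\\ \pm A_1A_2G'(\ell)&-A_2^2G''(\ell)\end{pmatrix}+O(e^{-2\ell})\qquad(\ell\to\infty).
\end{equation}

\subsection{Plan of the article}
Section~\ref{sec2} shows that adding a high power creates a fold. In Section~\ref{sec3} we use a fold to build a periodic solution whose linearization has a Jordan block of length four. In Section~\ref{sec4} we describe nearby solutions by an area-preserving map and find invariant circles. The two theorems are proved in Section~\ref{sec5}. The appendix states the maximum principle and the twist theorem.

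\section{Folds of ground states}\label{sec2}

For large $n$, the term $\lambda u^n$ is felt only near the maximum of $u$, where it acts like a point source. This reduces the radial problem to the scalar equation $s=\kappa e^s$.

\begin{proposition}\label{propfold}
Suppose that $f_0(u)=-u+g_0(u)$ satisfies \eqref{f} and has a nondegenerate ground state $Q_0$, and let $M=Q_0(0)$. For all large $n$, the family $f=f_0(u)+\lambda u^n$ has a fold $(Q,\lambda_n)$ with
\[
\|Q-Q_0\|_\infty=O(1/n),\qquad \lambda_n=(1+o(1))\frac{f_0(M)}{e\,M^n\log n}.
\]
\end{proposition}

\begin{proof}
Constants in this proof are independent of $n$. Let $b=Q_0/M$, $m_n=\int b^n\,dz$ and $\varrho=b^n/m_n$. We have $f_0(M)=-2Q_0''(0)>0$, since otherwise $Q_0$ would be constant by ODE uniqueness. Hence $b\le e^{-c\min(r,r^2)}$, and Laplace's method gives
\begin{equation}\label{rho}
m_n=\frac{4\pi M+o(1)}{nf_0(M)},\qquad \varrho\le Cne^{-c\sqrt n\,r}.
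\end{equation}

Let $V_0=g_0'(Q_0)$. The operator $w\mapsto w-G*(V_0w)$ is a compact perturbation of the identity on the space $\mathcal C$ of bounded continuous radial functions. It is invertible by nondegeneracy. Thus $L_0=1-\Delta-V_0$ has a bounded inverse from radial $L^\infty$ functions to $\mathcal C$. Since $G*G$ is bounded, we also have $\|L_0^{-1}h-G*h\|_\infty\le C\|h\|_{1}$. Define
\[
\Phi=\frac2{\log n}\log^+\frac1{r+n^{-1/2}} .
\]
Then $0\le\Phi\le1$, and $\langle\varrho,1-\Phi\rangle\to0$ by \eqref{rho}. Rescaling by $\sqrt n$ and using \eqref{rho} again, we find
\[
\sup_z\int\varrho(z')\,\Big|\log\frac{|z-z'|}{|z|+n^{-1/2}}\Big|\,dz'\le C\sup_z\int e^{-c|z'|}\,\Big|\log\frac{|z-z'|}{|z|+1}\Big|\,dz'\le C.
\]
Because $2\pi G-\log^+(1/r)$ is bounded, it follows that for bounded radial $\phi$,
\begin{equation}\label{rankone}
\Big\|\frac{4\pi}{\log n}L_0^{-1}(\varrho\phi)-\langle\varrho,\phi\rangle\Phi\Big\|_\infty\le\frac{C\|\phi\|_\infty}{\log n}.
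\end{equation}

Now substitute $u=Q_0+Mw/n$ and $\kappa=\lambda nM^{n-1}m_n\log n/4\pi$, with $w\in\mathcal C$, $\|w\|_\infty\le3$ and $0\le\kappa\le1$. Equation \eqref{pde} becomes
\[
w=L_0^{-1}R_n(w)+\frac{4\pi\kappa}{m_n\log n}L_0^{-1}(b+w/n)^n ,
\]
where the Taylor remainder $R_n$ of $g_0$ and its first two derivatives are $O(1/n)$. For $r\le n^{-1/3}$, the function $(b+w/n)^n$ and its first two derivatives in $w$ equal $b^n(e^w+o(1))$. For $r\ge n^{-1/3}$, they and $b^n$ are $O(e^{-cn^{1/3}})$. By \eqref{rankone}, the equation therefore has the form
\[
w=\kappa\langle\varrho,e^w\rangle\Phi+\mathcal E_n(w,\kappa),
\]
where $\mathcal E_n$ is smooth and tends to zero uniformly along with its first two derivatives.

For $0\le s\le2$, the contraction principle gives a solution $v=v_n(s,\kappa)$ of $v=\mathcal E_n(s\Phi+v,\kappa)$, and $v_n\to0$ in $C^2$. Then $w=s\Phi+v_n$ is a solution provided that $s=\kappa\langle\varrho,e^{s\Phi+v_n}\rangle$. The right side converges to $\kappa e^s$ in $C^2$. We can therefore solve for $\kappa=\kappa_n(s)$, and $\kappa_n\to se^{-s}$ in $C^2[\frac12,\frac32]$. We obtain a smooth curve $(u(s),\lambda(s))$ of solutions and points $s_n\to1$ at which $\lambda'=0$ and $\lambda''<0$. The formula for $\lambda_n=\lambda(s_n)$ follows from \eqref{rho}.

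Let $Q=u(s_n)$. It is positive on a large fixed disc and small outside that disc. Lemma~\ref{mp} and the strong maximum principle give $0<Q\le Ce^{-r/2}$, so $Q$ is a ground state. The function $Z=u'(s_n)=\frac Mn(\Phi+o(1))$ solves \eqref{Z}. The estimates above, together with the decay of $Q$, show that
\[
\frac{n}{M^{n+1}m_n}\int Q^nZ\,dz\longrightarrow e .
\]
This is the first condition in \eqref{fold}. Differentiating \eqref{pde} twice along the curve and testing with $Z$, we get $\int f_{uu}(Q,\lambda_n)Z^3=-\lambda''(s_n)\int Q^nZ\neq0$, which is the second.
\end{proof}

\section{Periodic chains}\label{sec3}

From now on $(Q,\lambda_*)$ is a fixed fold and $\ell$ is large. We construct $\ell$-periodic solutions that depend on an amplitude parameter $a$, and then choose $a$ to make the linearization degenerate in a specific way. Constants implied by $\lesssim$ and $O(\cdot)$ in the estimates for large $\ell$ do not depend on $\ell$, $a$ or $k$.

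Let $\Omega=(-\ell/2,\ell/2)\times\R$ and $Sv=v(\cdot+\ell\ee)$. Define
\[
\cG_kh=G*(1_\Omega h)+1_\Omega\sum_{j\ne0}e^{ijk}S^{-j}\big(G*(1_\Omega h)\big).
\]
For real $k$, the restriction of $\cG_kh$ to $\Omega$ is the solution of $(1-\Delta)v=h$ with the Bloch condition $Sv=e^{ik}v$. The values outside $\Omega$ are included only so that we can work in spaces independent of $\ell$.

\subsection{Existence}

\begin{lemma}[Chains]\label{chains}
For $|a|\le e^{-0.3\ell}$ there is a positive solution $(U,\lambda)$ of \eqref{pde}, even and $\ell$-periodic in $x$, which depends continuously on $a$ in $L^\infty\times\R$. It satisfies $|\lambda-\lambda_*|\lesssim e^{-\ell/2}$ and
\begin{equation}\label{Uest}
|U|+|\nabla U|+|D^2U|\lesssim e^{-0.9r},\qquad |U-Q|+|\nabla(U-Q)|\lesssim e^{-0.3\ell}\qquad\text{in }\Omega .
\end{equation}
Moreover, $V=1_\Omega\, g_u(U,\lambda)$ satisfies
\begin{equation}\label{Vest}
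|V|\lesssim e^{-1.8r},\qquad |V-V_\infty-af_{uu}(Q,\lambda_*)Z|\lesssim e^{-\ell/2}e^{-0.9r}\qquad\text{in }\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
We solve $U-\cG_0g(U,\lambda)=0$ with $U=Q+aZ+\phi$, where $\phi\in L^\infty(\R^2)$ is even in $x$ and $\langle\rho_1,\phi\rangle=0$. The operator $\cG_0$ has norm at most one on $L^\infty$. By \eqref{conv}, the residual at $(\phi,\lambda)=(0,\lambda_*)$ is $O(a^2+e^{-\ell/2})$. The derivative in $(\phi,\lambda)$ differs from
\[
(\dot\phi,\dot\lambda)\longmapsto\dot\phi-G*(V_\infty\dot\phi)-\dot\lambda\,G*g_\lambda(Q,\lambda_*)
\]
by $O(|a|+\|\phi\|_\infty+|\lambda-\lambda_*|+e^{-\ell/2})$. The displayed map is an isomorphism. Indeed, on even functions $I-G*(V_\infty\,\cdot)$ is a compact perturbation of the identity with kernel $\R Z$ and range $\{\langle\rho_1,\cdot\rangle=0\}$, while $\langle\rho_1,Z\rangle=\|Z\|_{H^1}^2\ne0$ and $\langle\rho_1,G*g_\lambda\rangle=\langle Z,g_\lambda\rangle\neq0$. The contraction principle gives a solution with $\|\phi\|_\infty+|\lambda-\lambda_*|\lesssim e^{-\ell/2}$, continuous in $a$.

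Replace $U$ by the periodic extension of $U|_\Omega$, which solves \eqref{pde}. It is positive on discs of a large fixed radius about the points $j\ell\ee$, and small elsewhere. Lemma~\ref{mp} and the strong maximum principle give $0<U\lesssim\sum_je^{-0.95|z-j\ell\ee|}$. Since $|z-j\ell\ee|\ge r$ in $\Omega$, this bound and interior elliptic estimates prove \eqref{Uest}. Taylor's formula and \eqref{f} then yield \eqref{Vest}.
\end{proof}

\subsection{The Bloch spectrum}
Let $L=1-\Delta-g_u(U,\lambda)$, and let $L(k)$ be its realization in $L^2(\Omega)$ with the condition $Sv=e^{ik}v$. For real $k$ this operator is self-adjoint, with essential spectrum contained in $[1,\infty)$. After conjugation by $e^{ikx/\ell}$, it depends analytically on $k\in\mathbb C$.

To locate its kernel, we use the complex Banach space $X$ of functions on $\R^2$ with norm $\|e^{-0.7r}\phi\|_\infty$, and the operators
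\[
\cB(k)\phi=\phi-\cG_k(V\phi),\qquad\cB_\infty\phi=\phi-G*(V_\infty\phi),\qquad D(k)=\cB(k)-\cB_\infty .
\]
For real $k$ and $h\in L^2\cap L^\infty$, restriction to $\Omega$ is a bijection from the solutions of $\cB(k)\phi=\cG_kh$ onto those of $L(k)\phi=h$. We have $|V\phi|\lesssim e^{-1.1r}\|\phi\|_X$, and $e^{-0.7r-|z-j\ell\ee|}\le e^{-(|j|-0.15)\ell}$ in $\Omega$. Hence \eqref{conv} and \eqref{Vest} imply that
\begin{equation}\label{Dest}
\|D(k)\|\lesssim e^{-0.3\ell},\qquad\|D(k)-D(0)\|\lesssim e^{-0.85\ell}\qquad\text{on }\Sigma=\{|\operatorname{Im}k|\le1\}.
\end{equation}

The operator $\cB_\infty$ is a compact perturbation of the identity. Its kernel is spanned by $\varphi_1,\varphi_2$, and its range is the complementary space $X'=\{\langle\rho_1,\cdot\rangle=\langle\rho_2,\cdot\rangle=0\}$. Let $P'$ be the associated projection onto $X'$, and put $\mathcal R=(P'\cB(k)|_{X'})^{-1}P'$, which is uniformly bounded. For $\phi=c_1\varphi_1+c_2\varphi_2+\phi'$ with $\phi'\in X'$, the equation $\cB(k)\phi=h$ is equivalent to
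\begin{equation}\label{LS}
\phi'=\mathcal R\big(h-D(c_1\varphi_1+c_2\varphi_2)\big),\qquad \mathsf M(k)c=\mathsf N(k)h,
\end{equation}
where
\[
\mathsf M_{ij}=\langle\rho_i,(D-D\mathcal RD)\varphi_j\rangle,\qquad(\mathsf Nh)_i=\langle\rho_i,h-D\mathcal Rh\rangle .
\]

\begin{lemma}[Reduced matrix]\label{matrix}
With $t=1-\cos k$, we have
\[
\mathsf M(k)=\begin{pmatrix}\mu+t\,m_{11}&i\sin k\;m_{12}\\-i\sin k\;m_{21}&t\,m_{22}\end{pmatrix},\qquad
\mu=-a\int f_{uu}(Q,\lambda_*)Z^3\,dz+O(e^{-\ell/2}).
\]
Here $\mu$ is a real constant. The $m_{ij}$ are even, $2\pi$-periodic, holomorphic functions on $\Sigma$, real at $k=0$, and
\begin{equation}\label{mij}
(m_{ij})=2\begin{pmatrix}A_1^2G(\ell)&A_1A_2G'(\ell)\\A_1A_2G'(\ell)&-A_2^2G''(\ell)\end{pmatrix}+O(e^{-1.15\ell}).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\mathsf M$ is holomorphic and $2\pi$-periodic, and it is real for imaginary $k$. Reflection in $x$ conjugates $\cB(k)$ to $\cB(-k)$. Hence the diagonal entries are even in $k$, while the others are odd and vanish on $\pi\Z$. Since $U_x\in\ker L(0)$ is odd in $x$, \eqref{LS} forces $\mathsf M_{22}(0)=0$. This proves the stated form, with $\mu=\mathsf M_{11}(0)$. By \eqref{Dest} and the bound preceding it, $\mu=-\int(V-V_\infty)Z^2+O(e^{-0.6\ell})$. The expansion of $\mu$ now follows from \eqref{Vest}.

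Next, \eqref{Dest} gives
\[
\mathsf M_{ij}(k)-\mathsf M_{ij}(0)=\sum_{n\neq0}(1-e^{ink})\big\langle1_\Omega\rho_i,\,S^{-n}G*(V\varphi_j)\big\rangle+O(e^{-1.15\ell}).
\]
By \eqref{conv}, the $n$th pairing is $O(e^{-|n|\ell})$, so only $n=\pm1$ matter. The differences $V\varphi_j-\rho_j$ and $1_\Omega\rho_i-\rho_i$ are $O(e^{-0.3\ell}e^{-1.9r})$. The two remaining pairings therefore agree with \eqref{inter} up to $O(e^{-1.3\ell})$. This proves \eqref{mij} on $\partial\Sigma$, where $|t|$ and $|\sin k|$ are bounded below. The maximum modulus principle extends it to $\Sigma$.
\end{proof}

\begin{lemma}[Degenerate chain]\label{bloch}
For each large $\ell$, we can choose $a$ so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L(k)$ is invertible for $k\in\R\setminus2\pi\Z$, and $\ker L(0)$ is spanned by $U_x$.
\item The analytic eigenvalue $\nu(k)$ of $L(k)$ with $\nu(0)=0$ has a zero of order exactly four at $k=0$.
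\item $\mu=-(4A_1^2+o(1))\,G(\ell)$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\det\mathsf M(k)=t\,d(k)$, where
\[
d=(\mu+t\,m_{11})m_{22}-(2-t)m_{12}m_{21}.
\]
The real number $d(0)$ is continuous in $a$. At $a=\pm e^{-0.3\ell}$ the term $\mu m_{22}(0)$ dominates, and it takes opposite signs there by \eqref{fold}. Choose $a$ with $d(0)=0$. Then (c) follows from \eqref{mij} and \eqref{G}.

Using (c) and \eqref{mij}, we obtain on $\Sigma$
\[
d(k)=d(k)-d(0)=-4A_1^2A_2^2\big(GG''-(G')^2\big)(\ell)\;t+O(e^{-2.15\ell}).
\]
The quotient $d/t$ is holomorphic, because $d$ is even and periodic with $d(0)=0$. By the maximum modulus principle, the error remains $O(e^{-2.15\ell})$ after division by $t$. The coefficient of $t$ has size $\ell^{-3}e^{-2\ell}$ by \eqref{G}, so $d/t$ has no zeros. Thus $\det \mathsf M$ vanishes only on $2\pi\Z$, and there to order four. Since $\mathsf M(0)=\operatorname{diag}(\mu,0)$ with $\mu\ne0$, this proves (a).

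Let $\psi_k$ be an analytic family of eigenfunctions for $\nu(k)$, with $\psi_0=U_x$. For small real $k$, \eqref{LS} gives $\mathsf M(k)c(k)=\nu(k)q(k)$, where $c(k)$ and $q(k)=\mathsf N(k)\cG_k\psi_k$ are continuous and $c_2(0)\neq0$. By Cramer's rule,
\[
c_2\det\mathsf M=\nu\,(\mathsf M_{11}q_2-\mathsf M_{21}q_1).
\]
At $k=0$ the bracket equals $\mu q_2(0)$. If this were zero, then $q(0)$ would lie in the range of $\mathsf M(0)$, and $U_x$ would lie in the range of $L(0)$. That is impossible by self-adjointness, and (b) follows.
\end{proof}

We keep this choice of $a$, and write $\lambda_\ell$ for the corresponding value of $\lambda$.

\subsection{The linearized problem}
For $\gamma>0$, let $\cH^m_\gamma$ be the space of $v\in H^m_{\rm loc}(\R^2)$ with
\[
\sup_j e^{-\gamma|j|}\|S^jv\|_{H^m(\Omega)}<\infty .
\]
For two solutions of $Lv=0$ in $\cH^2_\gamma$, the Wronskian
\[
\omega(v,\tilde v)=\int_\R(v\tilde v_x-\tilde vv_x)\,dy
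\]
is independent of $x$. It is therefore invariant under $S$.

\begin{lemma}[Floquet theory]\label{floquet}
Fix a large $\ell$. There is $\gamma_0>0$ such that for $0<\gamma<\gamma_0$, the operator $L:\cH^2_\gamma\to\cH^0_\gamma$ has a bounded right inverse and a four-dimensional kernel $E$, neither of which depends on $\gamma$. On $E$, the operator $S-I$ is a single nilpotent Jordan block and $\omega$ is nondegenerate.
\end{lemma}

\begin{proof}
By Lemma~\ref{bloch}, for small $\gamma_0$ the inverse $L(k)^{-1}$ is holomorphic on $\{|\operatorname{Im}k|\le\gamma_0\}\setminus2\pi\Z$. Since $L(-k)$ is the transpose of $L(k)$, near $k=0$ we have
\begin{equation}\label{pole}
L(k)^{-1}h=\frac{\int_\Omega h\psi_{-k}}{\nu(k)\int_\Omega\psi_k\psi_{-k}}\,\psi_k+\text{a holomorphic function of }k .
\end{equation}
Extend these functions to $\R^2$ by the Bloch condition. For $h$ supported in $\overline\Omega$, set
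\[
K^\pm h=\frac1{2\pi}\int_{-\pi\pm i\gamma'}^{\pi\pm i\gamma'}L(k)^{-1}h\,dk .
\]
This is independent of $\gamma'\in(0,\gamma_0]$. It satisfies $LK^\pm h=h$ and $\|S^jK^\pm h\|_{H^2(\Omega)}\le C_{\gamma'}e^{\mp\gamma'j}\|h\|_2$. Split a general $h\in\cH^0_\gamma$ into its restrictions to the cells $\Omega+j\ell\ee$. Apply the translate of $K^+$ for $j\le0$ and the translate of $K^-$ for $j>0$, and sum. The bounds with $\gamma'=\gamma_0$ and $\gamma'=\gamma/2$ show that this defines a bounded right inverse.

Since $\nu(k)=O(k^4)$, the functions $\partial_k^m\psi_k|_{k=0}$ with $0\le m\le3$ solve $Lv=0$. Differentiating $S\psi_k=e^{ik}\psi_k$ shows that they span a four-dimensional space $E$, on which $S-I$ is a single nilpotent block.

Conversely, let $v\in\cH^2_\gamma$ solve $Lv=0$. Take a smooth $\chi(x)$ equal to $0$ for $x<-1$ and to $1$ for $x>1$, and put $h=L(\chi v)$. For $\operatorname{Im}k=-\gamma_0$, the series $\sum_je^{-ijk}S^j(\chi v)$ converges and equals $L(k)^{-1}h$. Integrating in $k$ gives $\chi v=K^-h$. Likewise $(1-\chi)v=-K^+h$. Hence $v$ is a multiple of the residue of \eqref{pole}, and $v\in E$.

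Finally, Green's formula gives $\langle h,\tilde v\rangle=\omega(v,\tilde v)$ for $\tilde v\in E$. If this vanishes for all $\tilde v$, then $\int h\psi_{-k}=O(k^4)$. The residue is then zero, and so is $v$.
\end{proof}

From now on we use real functions only. By Lemma~\ref{floquet}, there is $W\in E$ with $SW-W=-U_x$. After averaging with its reflection, we may assume that $W$ is even in $x$.

\subsection{A cubic coefficient}
Fix $\theta_0\in C_c^\infty(-1,0)$ with integral one, and let $\theta(x)=\theta_0(x-\ell/2)$. The function
\[
w_*=W+U_x\int_0^x\theta\qquad\text{on }\Omega
\]
has a smooth $\ell$-periodic extension. Let $F(u,\lambda)=\int_0^uf(s,\lambda)\,ds$. For $\ell$-periodic $u\in H^2(\Omega)$ and small $\sigma\in\R$, define
\begin{equation}\label{action}
\mathcal A(u,\sigma)=\int_\Omega\Big(\frac{u_x^2}{2(1+\sigma\theta)}+(1+\sigma\theta)\Big(\frac{u_y^2}2-F(u,\lambda_\ell)\Big)\Big)dz .
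\end{equation}
This is the action of one period of length $\ell+\sigma$, pulled back to $\Omega$.

\begin{lemma}[Cubic coefficient]\label{cubic}
For large $\ell$, we have $\Gamma:=\frac{d^3}{ds^3}\big|_{s=0}\mathcal A(U+sw_*,s)\neq0$.
\end{lemma}

\begin{proof}
Since $W$ grows at most linearly and $S^jW=W-jU_x$,
\begin{equation}\label{Wrep}
W=\sum_jS^{-j}G*\big(V(W-jU_x)\big).
\end{equation}
Thus $W$ agrees on $\Omega$ with an even solution $\phi=\tau Z+\phi'$, $\phi'\in X'$, of
\[
\cB(0)\phi=h,\qquad h=-1_\Omega\sum_jj\,S^{-j}G*(VU_x).
\]
As in \eqref{Dest}, $\|h\|_X\lesssim e^{-0.85\ell}$. Also $|VU_x-\rho_2|\lesssim e^{-0.3\ell}e^{-1.8r}$. From \eqref{LS} and \eqref{inter} we obtain
\[
\mu\tau=\langle\rho_1,h\rangle+O(e^{-1.15\ell})=2A_1A_2G'(\ell)+O(e^{-1.15\ell}).
\]
Lemma~\ref{bloch}(c) now shows that $\tau\to\tau_*=A_2/2A_1\neq0$, and then $\phi\to\tau_*Z$ in $X$. In particular $|VW|\lesssim e^{-1.1r}$. By \eqref{Wrep}, \eqref{conv} and \eqref{Uest}, it follows that $|w_*|+|\nabla w_*|\lesssim e^{-0.9r}$ in $\Omega$.

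Expanding \eqref{action}, we see that $\Gamma$ is the sum of $-\int_\Omega f_{uu}(U,\lambda_\ell)w_*^3$ and of integrals over the support of $\theta$. The latter have integrands of size $O(e^{-1.8r})$ and tend to zero. By dominated convergence and \eqref{fold},
\[
\Gamma\longrightarrow-\tau_*^3\int f_{uu}(Q,\lambda_*)Z^3\,dz\ne0.\qedhere
\]
\end{proof}

\section{Reduction to an area-preserving map}\label{sec4}

In this section $\ell$ is large and fixed, and constants may depend on it. We study solutions that stay close to translates of $U$, allowing the translation to drift from one cell to the next.

\subsection{A center manifold}
For a sequence $\sigma=(\sigma_j)_{j\in\Z}$, put
\[
\Theta_\sigma(x)=\int_0^x\sum_j\sigma_j\theta(s-j\ell)\,ds,\qquad J=1+\Theta_\sigma' .
\]
When the $\sigma_j$ are small, the substitution
\begin{equation}\label{stretch}
u(x+\Theta_\sigma(x),y)=(U+w)(x,y)
\end{equation}
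transforms \eqref{pde} into
\begin{equation}\label{stretched}
-(J^{-1}\partial_x)^2(U+w)-\partial_y^2(U+w)-f(U+w,\lambda)=0 .
\end{equation}
Choose $\zeta\in C_c^\infty(\{|x|<1\})$, odd in $x$, with $\langle U_x,\zeta\rangle=1$. Let $\cV_\gamma$ be the space of pairs $v=(w,\sigma)$ such that
\[
w\in\cH^2_\gamma,\qquad\sup_je^{-\gamma|j|}|\sigma_j|<\infty,\qquad\langle S^jw,\zeta\rangle=0\ \text{ for all }j .
\]
The \emph{components} of $v$ are $v_j=(S^jw|_\Omega,\sigma_j)\in H^2(\Omega)\times\R$, and $S$ acts on $\cV_\gamma$ by shifting them.

The linearization of \eqref{stretched} at $(v,\lambda)=(0,\lambda_\ell)$ is $\mathcal Lv=L(w-\Theta_\sigma U_x)$. The map $v\mapsto w-\Theta_\sigma U_x$ is an isomorphism from $\cV_\gamma$ onto $\cH^2_\gamma/\R U_x$ that commutes with $S$. Indeed, one recovers $\sigma$ from the image $\tilde v$ by $\sigma_j=\langle S^j\tilde v-S^{j+1}\tilde v,\zeta\rangle$. By Lemma~\ref{floquet}, $\mathcal L$ therefore has a bounded right inverse $\mathcal K$ and a three-dimensional kernel $E'\cong E/\R U_x$. Choose a projection $\Pi:\cV_\gamma\to E'$ that involves only finitely many components. Replacing $\mathcal K$ by $(I-\Pi)\mathcal K$, we may assume that $\Pi\mathcal K=0$.

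\begin{lemma}[Center manifold]\label{cm}
Let $m\ge4$. There are $\gamma,\varepsilon>0$ and, for $|\lambda-\lambda_\ell|<\varepsilon^2$, maps $\Psi(\cdot,\lambda):E'\to\cV_\gamma$ and homeomorphisms $T_\lambda$ of $E'$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pi\Psi(\xi,\lambda)=\xi$ and $S\Psi(\xi,\lambda)=\Psi(T_\lambda\xi,\lambda)$.
\item $T_\lambda\xi$ and the components $\Psi_j(\xi,\lambda)$ are $C^m$ in $(\xi,\lambda)$. At $(0,\lambda_\ell)$ they vanish, $D_\xi\Psi$ is the inclusion of $E'$, and $D_\xi T=S|_{E'}$.
\item $\Psi(\xi,\lambda)$ solves \eqref{stretched} on each cell $\Omega+j\ell\ee$ for which $\|\Psi_j(\xi,\lambda)\|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $j$th cell, \eqref{stretched} reads $S^j\mathcal Lv=N(v_j,\lambda)$. Since $H^2(\Omega)\subset L^\infty$, the map $N$ is smooth near $(0,\lambda_\ell)$, with values in $L^2(\Omega)$ and bounded derivatives. Both $N$ and $D_vN$ vanish at that point. Multiply $N$ by a smooth function of $\|v_j\|^2/\varepsilon^2$ that equals one for $\|v_j\|\le\varepsilon$ and zero for $\|v_j\|\geq2\varepsilon$. Applying the result on every cell defines a map $\mathcal N(\cdot,\lambda):\cV_\gamma\to\cH^0_\gamma$ with Lipschitz constant $O(\varepsilon)$.

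Take $\gamma=\gamma_0/(m+2)$. For small $\varepsilon$, the right side of
\begin{equation}\label{fp}
v=\xi+\mathcal K\mathcal N(v,\lambda)
\end{equation}
is a contraction with constant $\frac12$ on each of $\cV_\gamma,\cV_{2\gamma},\dots,\cV_{(m+1)\gamma}$. Let $\Psi(\xi,\lambda)$ be the fixed point. It is the only solution in $\cV_\gamma$ of $\mathcal Lv=\mathcal N(v,\lambda)$ with $\Pi v=\xi$. That equation is invariant under $S^{\pm1}$. Hence (a) and (c) hold with $T_\lambda^{\pm1}=\Pi S^{\pm1}\Psi$.

To prove smoothness, set $\mathcal N$ equal to zero on the cells with $|j|>n$. The corresponding fixed point $\Psi^n$ is smooth by the implicit function theorem, and $\|\Psi^n-\Psi\|_{\cV_\gamma}\le Ce^{-\gamma n}$. Differentiate its equation $i$ times, where $1\le i\le m+1$. The term containing $D^i\Psi^n$ on the right is absorbed using the contraction property. The other terms contain products of lower derivatives of total order at most $i$. By induction, $D^i\Psi^n$ is bounded in $\cV_{i\gamma}$, uniformly in $n$, $\xi$ and $\lambda$. By interpolation, each component of $\Psi^n$ converges in $C^m_{\rm loc}$. The values at $(0,\lambda_\ell)$ follow from \eqref{fp}.
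\end{proof}

\subsection{A conserved quantity and an area form}
Suppose that $(\xi,\lambda)$ is close to $(0,\lambda_\ell)$. Then $\Psi(\xi,\lambda)$ and \eqref{stretch} define a solution $u^\xi$ of \eqref{pde} for $-\ell<x<2\ell$. By Lemma~\ref{cm}(a),
\begin{equation}\label{return}
u^{T_\lambda\xi}=u^\xi\big(\cdot+(\ell+\sigma_0)\ee\big)\qquad\text{near }x=0,
\end{equation}
where $\sigma_0=\sigma_0(\xi,\lambda)$. The Hamiltonian
\[
H=\int_\R\Big(\frac{u_y^2-u_x^2}{2}-F(u,\lambda)\Big)dy
\]
of a solution is independent of $x$, as one sees by differentiating; compare \cite{Gui}. Evaluating it on $u^\xi$ at $x=0$, where $J=1$, gives a $C^m$ function $H(\xi,\lambda)$. Similarly, evaluating $\omega$ on pairs of $\xi$-derivatives of $u^\xi$ at $x=0$ gives a continuous two-form $\omega'$ near the origin of $E'$.

\begin{lemma}[Conserved quantity]\label{conserved}
Near $(0,\lambda_\ell)$, the level sets of $H(\cdot,\lambda)$ are $C^m$ surfaces, invariant under $T_\lambda$. On each of them, $\omega'$ is an area form preserved by $T_\lambda$. At $(0,\lambda_\ell)$ we have $\ker d_\xi H=(S-I)E'$.
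\end{lemma}

\begin{proof}
The invariance of $H$ follows from \eqref{return}. A $\xi$-derivative $\dot u$ of $u=u^\xi$ solves the equation linearized at $u$, and an integration by parts gives
\[
\dot H=\int_\R(u_{xx}\dot u-u_x\dot u_x)\,dy=\omega(\dot u,u_x).
\]
By \eqref{return}, the corresponding derivative of $u^{T_\lambda\xi}$ is a translate of $\dot u+\dot\sigma_0u_x$. The Wronskian of two solutions of the linearized equation is independent of $x$, and the terms containing $u_x$ drop out when $\dot H=0$. Hence $T_\lambda$ preserves $\omega'$ on level sets.

At $(0,\lambda_\ell)$, the differential of $H$ is induced by the functional $\omega(\cdot,U_x)$ on $E$. This functional is nonzero by Lemma~\ref{floquet}. It vanishes on the three-dimensional space $(S-I)E$, because $SU_x=U_x$. So $(S-I)E$ is the $\omega$-orthogonal complement of $U_x$, and $\omega$ is nondegenerate on $(S-I)E/\R U_x=\ker d_\xi H$. The remaining claims follow by continuity.
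\end{proof}

Choose a basis of $E'$ with
\[
(S-I)b_1=0,\qquad(S-I)b_2=b_1,\qquad(S-I)b_3=b_2,\qquad d_\xi H(b_3)=1.
\]
As coordinates we use the coefficients $\xi_1,\xi_2$ of $b_1,b_2$, together with $h=H(\xi,\lambda)-H(0,\lambda_\ell)$. Then $T_\lambda$ fixes $h$, and for some constant $\beta$ it acts by
\begin{equation}\label{nf}
(\xi_1,\xi_2)\longmapsto\big(\xi_1+\xi_2+R_1,\ \xi_2+h+\beta\xi_1^2+R_2\big).
\end{equation}
The remainders are $C^m$ and satisfy
\[
|R_1|\lesssim\xi_1^2+\xi_2^2+h^2+|\lambda-\lambda_\ell|,\qquad
|R_2|\lesssim|\xi_1|^3+(|\xi_1|+|\xi_2|+|h|)(|\xi_2|+|h|)+|\lambda-\lambda_\ell| .
\]

\begin{lemma}\label{beta}
The coefficient $\beta$ is nonzero.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_\ell$. By the implicit function theorem, \eqref{nf} has a curve of fixed points
\[
\xi_1=s,\qquad\xi_2=O(s^2),\qquad h=-\beta s^2+O(s^3).
\]
Their images under $\Psi$ are invariant under $S$. They therefore give periodic solutions $P(s)=(U+w(s),\sigma(s))$ of \eqref{stretched}. The tangent $P'(0)$ corresponds to $b_1$, so $P'(0)=c\,(w_*,1)$ with $c\neq0$.

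For periodic functions, \eqref{stretched} says that $D_u\mathcal A=0$. On such solutions $\partial_\sigma\mathcal A=H$, because $\int\theta=1$. Thus, for every periodic variation $(\dot u,\dot\sigma)$,
\[
D\mathcal A(P(s))[(\dot u,\dot\sigma)]=H(s)\,\dot\sigma .
\]
One derivative at $s=0$ shows that $P'(0)$ lies in the kernel of $D^2\mathcal A$. Two derivatives, with $(\dot u,\dot\sigma)=P'(0)$, then give $c^3\Gamma=-2\beta c$. Now apply Lemma~\ref{cubic}.
\end{proof}

\subsection{Invariant circles}

\begin{proposition}\label{circles}
Take $m$ large in Lemma~\ref{cm}. If $\delta>0$ is small and $|\lambda-\lambda_\ell|<\delta^5$, then for uncountably many $\varpi$ satisfying \eqref{dioph} there is a $C^4$ embedding $\xi:\T\to E'$ with
\[
T_\lambda\xi(\phi)=\xi(\phi+\varpi),\qquad|\xi(\phi)|\le C\delta^2 .
\]
\end{proposition}

\begin{proof}
Set $h=-\delta^4/\beta$, $\xi_1=-\delta^2Y_1/\beta$ and $\xi_2=-\delta^3Y_2/\beta$. Then \eqref{nf} becomes
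\[
(Y_1,Y_2)\longmapsto(Y_1,Y_2)+\delta\,(Y_2,\,1-Y_1^2)+O(\delta^2).
\]
The error estimate holds in $C^m$ on bounded sets. For derivatives of order at most two this is Taylor's formula, and each further derivative gains a factor of at least $\delta^2$.

The vector field $(Y_2,1-Y_1^2)$ is Hamiltonian. It has a center at $(1,0)$, surrounded by closed orbits that fill a homoclinic loop. Their frequency $\alpha(I)$ is a smooth positive function of the energy $I$, and it tends to zero at the loop. Hence $\alpha'\ne0$ on some closed annulus of periodic orbits. In angle and energy coordinates on this annulus, our map is
\[
(\vartheta,I)\longmapsto\big(\vartheta+\delta\alpha(I)+O(\delta^2),\ I+O(\delta^2)\big).
\]

Every simple closed curve that winds around the annulus meets its image. Indeed, both curves enclose $(1,0)$, and by Lemma~\ref{conserved} they enclose the same $\omega'$-area, so neither lies strictly inside the other. Theorem~\ref{twist} now applies.
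\end{proof}

\section{Proof of the main results}\label{sec5}

It remains to turn the invariant circles into solutions with the stated properties.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $\ell$ large and then $\delta$ small, and let $\Lambda=(\lambda_\ell-\delta^5,\lambda_\ell+\delta^5)$. Fix $\lambda\in\Lambda$ and a circle from Proposition~\ref{circles}. For $\xi$ on this circle, all the components $\Psi_j(\xi,\lambda)=\Psi_0(T_\lambda^j\xi,\lambda)$ are $O(\delta^2)$. By Lemma~\ref{cm}(c), $u^\xi$ is a bounded solution of \eqref{pde} on all of $\R^2$. It is smooth by elliptic regularity, and \eqref{return} holds everywhere.

\emph{Positivity, decay and shape.} Take $R$ so large that $U$ is small for $|y|\ge R$. Since $\|w\|_\infty=O(\delta^2)$, we have $u^\xi>0$ for $|y|\le R$, and $\Delta u^\xi=cu^\xi$ with $c\ge\frac14$ for $|y|\ge R$. Lemma~\ref{mp} and the strong maximum principle give (a). Part (c) follows from \eqref{Uest} and \eqref{stretch}, with $x_j=j\ell+\Theta_\sigma(j\ell)$.

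\emph{Quasiperiodicity.} The function $\ell+\sigma_0(\xi(\phi),\lambda)$ is $C^4$ on $\T$. Let $\bar\ell$ be its mean. By \eqref{dioph}, an absolutely convergent Fourier series gives a continuous $\eta$ with
\[
\ell+\sigma_0(\xi(\phi),\lambda)=\bar\ell+\eta(\phi+\varpi)-\eta(\phi).
\]
Set $u_\phi(x,y)=u^{\xi(\phi)}(x-\eta(\phi),y)$. Then \eqref{return} becomes $u_{\phi+\varpi}(x,y)=u_\phi(x+\bar\ell,y)$. It follows that the continuous function
\[
\mathcal U(\vartheta_1,\vartheta_2,y)=u_{\vartheta_2-\varpi\vartheta_1/2\pi}\big(\bar\ell\vartheta_1/2\pi,\,y\big)
\]
is $2\pi$-periodic in $\vartheta_1$ and in $\vartheta_2$. Moreover, $u_0(x,y)=\mathcal U(\omega_1x,\omega_2x,y)$ with $(\omega_1,\omega_2)=(2\pi,\varpi)/\bar\ell$. These frequencies are rationally independent.

\emph{The solution determines its orbit.} The function $B(x)=\langle u^\xi(\cdot+x\ee),\zeta\rangle$ vanishes at every $x_j$. There is $x_*>0$, depending only on $U$ and $\zeta$, such that for small $\delta$ we have $B'\ge\frac12$ whenever $|x-x_j|\le x_*$. For points $\xi,\xi'$ on any of our circles, we claim that
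\begin{equation}\label{inj}
u^{\xi'}=u^\xi(\cdot+x\ee)\ \text{ and }\ |x|\le x_*\quad\Longrightarrow\quad x=0\ \text{ and }\ \xi'=\xi .
\end{equation}
First, $B(x)=0$ forces $x=0$. The two sequences $(x_j)$ then consist of zeros of the same function $B$, start at $x_0=0$, and have increments $\ell+O(\delta^2)$. By induction they coincide. Hence $\sigma$ and $w$ coincide as well, and $\xi=\xi'$ by Lemma~\ref{cm}(a).

\emph{Nonperiodicity.} Suppose that $u_0$ has a period $P>0$ in $x$. By density, $\mathcal U$ is invariant under translation by $P(\omega_1,\omega_2)$. This element of $\T^2$ has infinite order, so $\mathcal U$ is invariant under arbitrarily small nonzero translations $(\vartheta_1,\vartheta_2)$. For such a translation,
\[
u_\phi(x+\bar\ell\vartheta_1/2\pi,y)=u_0(x,y),\qquad\phi=\vartheta_2-\varpi\vartheta_1/2\pi .
\]
By \eqref{inj} and the injectivity of $\xi(\cdot)$, we get $\phi=0$ and then $\vartheta_1=\vartheta_2=0$. This contradiction completes the proof of (b).

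Finally, \eqref{inj} shows that a given solution is a translate of $u^\xi$ for at most countably many $\xi$. Circles with different rotation numbers, taken modulo $2\pi$ and up to sign, are disjoint. There are uncountably many of them, and so there are uncountably many solutions up to translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The ground state of $\Delta u-u+u^p=0$ is unique and nondegenerate \cite{Kwong}; see also \cite[Lemma 2.1]{CGNT}. Proposition~\ref{propfold}, with $f_0(u)=-u+u^p$, gives the fold and the formula for $\lambda_n$. Now apply Theorem~\ref{thm1} with $\epsilon\le\min(1/n,\lambda_n/2)$.
\end{proof}

\appendix
\section{The maximum principle and the twist theorem}

We record two standard results in the form in which they are used. The first follows from the weak maximum principle after adding a small multiple of $\cosh(\beta x/2)\cosh(\beta y/2)$ to $\psi$. We apply it to $\pm v$, with $\psi=0$ or with $\psi$ a sum of exponentials.

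\begin{lemma}[Maximum principle]\label{mp}
Let $D\subset\R^2$ be open, let $\beta>0$, and let $v,\psi\in C^2(D)\cap C(\overline D)$. Suppose that $v$ is bounded and $\Delta v=cv$ with $c\ge\beta^2$, and that $\psi\ge0$ and $\Delta\psi\le\beta^2\psi$. If $v\le\psi$ on $\partial D$, then $v\le\psi$ in $D$.
\end{lemma}

\begin{theorem}[Moser's small twist theorem \cite{Moser}]\label{twist}
There is an integer $m$ with the following property. Let $\alpha$ be smooth on a compact interval $\mathcal I$, with $\alpha'\neq0$. Then there is $\varepsilon_0>0$ such that the following holds for every $0<\delta\le1$. Suppose that
\[
T(\vartheta,I)=\big(\vartheta+\delta\alpha(I)+\delta R_1(\vartheta,I),\ I+\delta R_2(\vartheta,I)\big),\qquad\|R_1\|_{C^m}+\|R_2\|_{C^m}\le\varepsilon_0,
\]
on $\T\times\mathcal I$, and that every simple closed curve winding around this annulus meets its image. Then for uncountably many $\varpi$ satisfying
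\begin{equation}\label{dioph}
\inf_{j\ge1}j^{3/2}|e^{ij\varpi}-1|>0,
\end{equation}
there is a $C^4$ embedding $\iota:\T\to\T\times\mathcal I$ with $T\iota(\phi)=\iota(\phi+\varpi)$.
\end{theorem}

\end{document}
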